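\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\md}{\mathrm{md}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NTS}{\mathrm{NTS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KSAT}{\textup{K-SAT}}
\newcommand{\LSAT}{\Lambda\textup{-SAT}}

\begin{document}

\title{The Parameter Dependence of Modal Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how the time needed for modal satisfiability depends on the modal
depth $d$ when the number $v$ of letters is fixed. Achilleos, Lampis and Mitsou
solved the problem for K by trying all $f_v(d)$ types, and showed that for one
letter a tower of height $d-5$ is not enough unless P=NP. We show that the
problem is equivalent to propositional satisfiability with exactly
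$\log f_v(d)$ variables, and raise their bound by five exponentials under the
same hypothesis. For algorithms that work in space $f(d)n^{1-\varepsilon}$ we
prove a tower lower bound of height $d-O(1)$ with no hypothesis at all, and
match it up to the additive constant. For unrestricted algorithms we find
hypotheses that are both necessary and sufficient. The tower lower bounds extend
to T, KTB, K4, S4 and GL, and for the last three P$\neq$PSPACE suffices.
Finally, if 3-SAT needs large circuits, the number of types governs the
parameter dependence in every normal modal logic.
\end{abstract}

\section{Introduction}

In this paper we examine modal satisfiability parameterized by modal depth, for
formulae with a fixed number of propositional letters. The problem is
fixed-parameter tractable, at the price of a tower of exponentials. We ask how
high this tower must be, what has to be assumed in order to prove it necessary,
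and in which logics it appears.

Modal logic adds the operators $\Diamond$ and $\Box$ to propositional logic. The
smallest normal modal logic is K. Others arise from conditions on the
accessibility relation, such as reflexivity (T), reflexivity and symmetry (KTB),
transitivity (K4), or reflexivity and transitivity (S4). We refer to \cite{CZ}
for these systems and for GL and Grz.

The classical complexity of these logics is well understood. Ladner \cite{Lad}
proved K, T and S4 PSPACE-complete. Halpern \cite{Hal} showed that one letter
suffices for hardness, and that bounding the depth makes K and T NP-complete
but leaves S4 PSPACE-complete. Further hardness results for zero or one letter
appear in \cite{Hem,CR,RS}. Halpern also observed that the problem takes linear
time when both the depth and the number of letters are bounded.

Parameterized complexity \cite{FGbook} asks for the constant hidden in this
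last result. Achilleos, Lampis and Mitsou \cite{ALM} showed that for K it is at
most roughly $f_v(d)$, the number of types of depth $d$ over $v$ letters, where
\[ f_v(0)=2^v,\qquad f_v(d+1)=2^{f_v(d)+v}. \]
Their main theorem, in the spirit of Frick and Grohe \cite{FG}, says that time
$\tow(d-5)\cdot\poly(n)$ is impossible for one letter unless P=NP. Here
$\tow(0)=0$ and $\tow(h+1)=2^{\tow(h)}$. They asked for extensions to reflexive
and transitive logics. Later work has treated other parameters \cite{Pra} and
the space complexity of dense logics \cite{Gas}, but we know of no improvement
of their bound.

\textit{\textbf{Our contribution}}
We first locate the tower. For every $v\ge0$, satisfiability in K at depth $d$
is equivalent to propositional satisfiability with $N=\log f_v(d)$ variables, up
to overhead polynomial in $N$ and the input length (Theorem~\ref{thm:exact}).
This is a short argument, and it shows that P$\neq$NP excludes the factor
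$f_v(d-2)^{O(1)}$. Since $f_1(d-2)\ge\tow(d)$ for $d\ge2$, we gain five
exponentials over \cite{ALM}. Under the stronger assumption
NP$\not\subseteq$io-SUBEXP the factor must be $2^{N^{\Omega(1)}}$, against the
upper bound of about $2^N$.

Our main results concern the hypothesis. We show that in a formula of length $n$
the first $\log^*n$ levels of depth supply propositional variables, and that the
remaining depth acts as the exponent of the running time of a nondeterministic
polynomial-space machine. One consequence is an \emph{unconditional} lower
bound: an algorithm with time $f(d)\cdot\poly(n)$ and space
$f(d)\cdot n^{1-\varepsilon}$ needs a tower of height $d-O(1)$, even for formulae
without letters (Theorem~\ref{thm:uncond}). The algorithm that tries all types
can be implemented in such space. A second consequence is a list of necessary
and sufficient conditions for lowering the tower when space is unrestricted
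(Theorem~\ref{thm:iff}). In particular, the converse of the theorem of
\cite{ALM} holds.

We then turn to other logics. The conditional and unconditional towers persist,
with one letter, in every normal logic contained in KTB, GL or Grz
(Theorem~\ref{thm:transfer}). For K4, S4, GL and Grz the tower is necessary unless
P=PSPACE, which is the weakest possible hypothesis (Theorem~\ref{thm:pspace}).
Finally, assuming that 3-SAT needs circuits of size $2^{m^{\Omega(1)}}$, an
arbitrary normal modal logic admits an elementary parameter dependence, with
advice, exactly when its number of types is elementary (Theorem~\ref{thm:all}
and Corollary~\ref{cor:all}). We never use the Exponential Time Hypothesis. Its
reported refutations (see \cite{KPSXZ}) do not affect our assumptions.

\textit{\textbf{Notation}}
Formulae are built from letters and $\top$ with $\neg,\land,\lor,\Diamond$; the
other connectives and $\Box$ are abbreviations. The modal depth $\md(\phi)$ is the
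largest number of nested $\Diamond$s. For a normal modal logic $\Lambda$, we call
$\phi$ \emph{$\Lambda$-satisfiable} if $\neg\phi\notin\Lambda$. For K this means that
$\phi$ holds at a state of some Kripke structure, and we just say
\emph{satisfiable}. The problem $\LSAT_v$ is $\Lambda$-satisfiability for formulae
over $p_0,\dots,p_{v-1}$. The number $v$ is fixed, and hidden constants may
depend on it.

Algorithms are multitape Turing machines with read-only input, deterministic
unless stated otherwise. For nondecreasing $f$, an algorithm has
\emph{dependence} $f$ and \emph{exponent} $c$ if it takes time $O((1+f(d))n^c)$ on
formulae of length $n$ and depth $d$.

Logarithms are binary. We put $\tow(h)=f_v(h)=0$ for $h<0$, and
\[ N_v(d)=\log f_v(d)=v+f_v(d-1). \]
Let $\log^*n$ be the least $h$ with $n\le\tow(h+1)$. Then $\tow(\log^*n)<n$, and
$\log^*\lceil\log n\rceil=\log^*n-1$ for $n\ge2$. For each polynomial $q$ we have
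$\log^*q(n)\le\log^*n+1$ for large $n$. We write $\exp_j$ for the $j$-fold iterate
of $x\mapsto2^x$, and $\log^{(j)}n$ for the least integer $h\ge1$ with
$\exp_j(h)\ge n$. A function is \emph{elementary} if it is bounded by some
$\exp_j$. Note that $f_0(h)=\tow(h+1)$ and $N_0(h)=\tow(h)$. In general there is a
constant $a=a(v)$ with
\begin{equation}\label{eq:a}
\tow(h+1)\le f_v(h)\le\tow(h+a),
\end{equation}
because $g(h)=f_v(h)+v+1$ satisfies $g(h+1)\le2^{g(h)}$.

\section{Modal Depth}\label{sec:depth}

In this section we identify types with bit strings and show that each bit can be
read by a very short formula. We use Ackermann's coding of sets by numbers
\cite{Ack}, which also underlies the encodings in \cite{FGbook,ALM}. Our
formulae are truncated versions of Fine's normal forms \cite{Fine}. The idea of
substituting independent formulae for letters comes from \cite{Hal}.

\begin{definition}
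The Kripke structure $\A_v$ has the natural numbers as states. For $i<v$, the
letter $p_i$ holds at $j$ iff bit $i$ of $j$ is $1$. The state $t$ is a successor
of $j$ iff bit $v+t$ of $j$ is $1$.

The \emph{$h$-type} $\tp_h(w)$ of a state $w$ of any structure is the state of
$\A_v$ that has the same letters as $w$ and whose successors are the numbers
$\tp_{h-1}(u)$ for the successors $u$ of $w$. For $h=0$ it has no successors.
\end{definition}

Successors of $j$ are smaller than $j$. Induction on $h$ shows that
$\tp_h(w)<f_v(h)$, and that $w$ and $\tp_h(w)$ satisfy the same formulae of depth
at most $h$. Hence a formula of depth at most $d$ is satisfiable iff it holds at
one of the first $f_v(d)$ states of $\A_v$.

We define formulae $\beta^m_i$ for $i<m$, and $\theta^m_j$ for $j<2^m$, by
induction on $m$.

\begin{itemize}
\item If $i<v$, then $\beta^m_i=p_i$.
\item If $i=v+t$ with $t\ge0$, then $\beta^m_i=\Diamond\theta^r_t$, where
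$r=\lceil\log(m-v)\rceil<m$.
\item $\theta^m_j$ is the conjunction, over $i<m$, of $\beta^m_i$ if bit $i$ of $j$
is $1$ and of $\neg\beta^m_i$ otherwise. In particular $\theta^0_0=\top$.
\end{itemize}

For fixed $m$ the formulae $\theta^m_j$ are mutually exclusive in every structure.

\begin{lemma}\label{lem:bits}
\begin{enumerate}
\item[(a)] For $j<2^m$, the formula $\beta^m_i$ holds at state $j$ of $\A_v$ iff bit
$i$ of $j$ is $1$. Thus $j$ is the only state below $2^m$ that satisfies
$\theta^m_j$.
\item[(b)] If $m\le N_v(d)$, then $\beta^m_i$ and $\theta^m_j$ have depth at most $d$.
\item[(c)] $\beta^m_i$ has length $O(\log^2(m+2))$ and can be constructed in time
polylogarithmic in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. Only the case $i=v+t$ needs an argument. The successors
of $j<2^m$ are below $m-v\le2^r$, so one of them satisfies $\theta^r_t$ iff $t$ is
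among them. This gives (a). If $v<m\le N_v(d)$, then $d\ge1$ and
$m-v\le f_v(d-1)$, so $r\le N_v(d-1)$. This gives (b). The largest length
$\ell(m)$ satisfies $\ell(m)=O((r+1)(\ell(r)+1))$ with $r\le\lceil\log m\rceil$,
whence $\ell(m)=O(\log^2(m+2))$. Each output symbol costs polylogarithmic time.
\qed
\end{proof}

\begin{theorem}\label{thm:exact}
For every $v\ge0$ there are satisfiability-preserving translations
\begin{enumerate}
\item[(a)] from propositional formulae $\psi$ with at most $N_v(d)$ variables to
$v$-letter modal formulae of depth at most $d$, in time $\poly(|\psi|)$;
\item[(b)] from $v$-letter modal formulae $\phi$ of depth at most $d$ to
propositional formulae with at most $N_v(d)$ variables, in time
$\poly(N_v(d)+|\phi|)$.
\end{enumerate}
The first translation does not depend on $d$.
\end{theorem}

\begin{proof}
(a) Let $x_0,\dots,x_{m-1}$ be the variables occurring in $\psi$, and substitute
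$\beta^m_i$ for $x_i$. If the result holds at some state, the values of the
$\beta^m_i$ there satisfy $\psi$. If the bits of $j<2^m$ satisfy $\psi$, the result
holds at state $j$ of $\A_v$. Lemma~\ref{lem:bits} bounds the depth and the time.

(b) For each outermost subformula $\Diamond\chi$ of $\phi$, find by model checking
the states $t<f_v(d-1)$ of $\A_v$ that satisfy $\chi$. Replace $\Diamond\chi$ by the
disjunction of the corresponding variables $x_{v+t}$, and each remaining $p_i$ by
$x_i$. The bits of $j<f_v(d)$ satisfy the result iff $\phi$ holds at $j$.
\qed
\end{proof}

Recall that NP$\not\subseteq$io-SUBEXP means the following. There are a language
in NP and $\delta>0$ such that every algorithm with running time
$O(2^{m^\delta})$ errs on this language at all but finitely many input lengths $m$.

\begin{corollary}\label{cor:exact}
Let $v\ge0$.
\begin{enumerate}
\item[(a)] $\KSAT_v$ has no algorithm with dependence $f_v(d-2)^{O(1)}$, unless P=NP.
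\item[(b)] If NP$\not\subseteq$io-SUBEXP, there is $\varepsilon>0$ such that every
dependence $f$ for $\KSAT_v$ satisfies $f(d)\ge2^{N_v(d)^\varepsilon}$ for all large $d$.
\item[(c)] Dependence $f_v(d)^{1-\varepsilon}$ is possible for some $\varepsilon>0$
iff, for some $\varepsilon'>0$, propositional satisfiability with at most $N$
variables can be decided in time $2^{(1-\varepsilon')N}\poly(n)$ for
$N\in\{N_v(0),N_v(1),\dots\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Given $\psi$ with $m$ variables, take the least $d$ with $m\le N_v(d)$. If
$d\ge1$, then $f_v(d-2)\le N_v(d-1)<m$. So the algorithm would decide the
translation of $\psi$ in polynomial time.

(b) Reduce the hard language to propositional satisfiability, with at most $m^q$
variables on inputs of length $m\ge2$, and let $\varepsilon=\delta/(2q)$. Suppose that
$f(d)<2^{N_v(d)^\varepsilon}$ for infinitely many $d$. At the lengths
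$m=\lfloor N_v(d)^{1/q}\rfloor$, translating and running the algorithm takes time
$2^{(m+1)^{\delta/2}}\poly(m)$. Stopping this procedure after $2^{m^\delta}$ steps
gives an algorithm that is correct at infinitely many lengths, a contradiction.

(c) Apply the two translations. Factors polynomial in $N$ are absorbed by
decreasing $\varepsilon$.
\qed
\end{proof}

\section{Time and Space}\label{sec:space}

We have seen that depth about $\log^*n$ provides $n$ variables. In this section
we find out what the remaining depth provides, and use the answer to remove or
weaken the hypothesis P$\neq$NP. We begin by eliminating the letters from an
arbitrary modal formula.

\begin{lemma}\label{lem:elim}
A formula $\phi$ with $m\ge3$ letters can be translated, in polynomial time and
polylogarithmic space, into an equisatisfiable letter-free formula $\phi^\circ$ of
length $O(|\phi|\log^2m)$ and depth at most $\md(\phi)+\log^*m+2$.
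\end{lemma}

\begin{proof}
Call the letters $x_0,\dots,x_{m-1}$. Let $r$ be least with $2^r\ge m+r+1$, so that
$r\le m$ and $r=O(\log m)$. We use the formulae $\theta^r_t$ for $v=0$. By
Lemma~\ref{lem:bits} they have depth at most $\log^*m+1$ and length
$O(\log^2m)$. Put $\mu=\theta^r_{2^r-1}$. The translation commutes with the Boolean
connectives, and
\[ x_i^\circ=\Diamond\theta^r_{r+i},\qquad
(\Diamond\psi)^\circ=\Diamond(\mu\land\psi^\circ). \]
The bounds on length, depth, time and space follow.

Given a model of $\phi^\circ$, make $x_i$ true where $x_i^\circ$ holds, and then
keep only the edges into states where $\mu$ held. This is a model of $\phi$.

Conversely, let $\M$ be a model of $\phi$. Add a disjoint copy of $\A_0$. Give
every state $w$ of $\M$ edges to $0,\dots,r-1$, and to $r+i$ for each $x_i$ true at
$w$. The $i$th conjunct of $\mu$ has the form $\Diamond\theta$ with $\theta$ true at
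state $i$. So all states of $\M$ now satisfy $\mu$, and hence no other
$\theta^r_t$. Each new successor $t$ is at most $2^r-2$ and satisfies $\theta^r_t$,
so it falsifies $\mu$ and all other $\theta^r_{t'}$. By induction on $\psi$, the
formula $\psi^\circ$ holds at $w$ in the new structure iff $\psi$ held at $w$ in $\M$.
\qed
\end{proof}

Next we encode computations. As in the simulations of Savitch \cite{Sav} and
Nepomnja\v{s}\v{c}i\u{\i} \cite{Nep}, a computation is cut repeatedly into $b$
pieces; see also Ruzzo \cite{Ruz}. The point here is that a round of cutting
costs one unit of depth, however large $b$ is.

\begin{lemma}\label{lem:machine}
Let $M$ be a nondeterministic machine. Given an input $x$ and integers $s>|x|$,
$b\ge2$ and $e\ge1$, one can construct a letter-free formula of
\[ \text{depth at most } e+\log^*(bs)+O(1)\quad\text{and length } O(ebs\log^2(bs)) \]
which is satisfiable iff $M$ accepts $x$ within $b^e$ steps and space $s$. The
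construction takes time $O((e+b+s)^{c_0})$ and space polylogarithmic in $e+b+s$.
The hidden constants depend on $M$, but $c_0$ does not.
\end{lemma}

\begin{proof}
Code a configuration in space $s$ by $S=O(s)$ bits, which record the control
state and, for each cell, its symbol and whether it is scanned. The usual local
conditions give propositional formulae $\mathit{Init}(X)$, $\mathit{Acc}(X)$ and
$\mathit{Step}(X,Y)$ with $O(s)$ symbols. The first two describe the initial and the
accepting configurations. When $X$ codes a configuration, the third says that $Y$
codes the same or a next configuration.

We use blocks $X_0,\dots,X_b$ of $S$ letters each, and letters
$y_0,\dots,y_{b-1}$. Writing $X^t$ for the $t$th letter of a block $X$, put
\begin{align*}
\mathit{Copy}(y,X,Y)&=\bigwedge_{t<S}\bigl(X^t\to\Box(y\to Y^t)\bigr)\land
\bigl(\neg X^t\to\Box(y\to\neg Y^t)\bigr),\\
\mathit{Split}&=\bigwedge_{j<b}\Diamond y_j\land \mathit{Copy}(y_j,X_j,X_0)\land
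\mathit{Copy}(y_j,X_{j+1},X_b),\\
\rho_0&=\mathit{Step}(X_0,X_b),\qquad \rho_{i+1}=\mathit{Split}\land\Box\rho_i .
\end{align*}
Let $C$ be a configuration and $C'$ a string of $S$ bits. We claim that $\rho_i$
can hold at a state with $X_0=C$ and $X_b=C'$ iff $C'$ is a configuration
reachable from $C$ in at most $b^i$ steps. This is clear for $i=0$.

Suppose that $\rho_{i+1}$ holds at a state whose blocks have values
$C=C_0,\dots,C_b=C'$. For each $j<b$ some successor satisfies $y_j$. That successor
has $X_0=C_j$ and $X_b=C_{j+1}$ and satisfies $\rho_i$. Applying the induction
hypothesis for $j=0,1,\dots,b-1$ in turn gives a computation of at most $b^{i+1}$
steps. Conversely, cut such a computation at $C_0,\dots,C_b$ into pieces of at
most $b^i$ steps. Take a tree model of $\rho_i$ for each piece. The values of the
$y$-letters at its root do not affect $\rho_i$, so make only $y_j$ true at the
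$j$th root. A new state with these $b$ successors and with $X_j=C_j$ satisfies
$\rho_{i+1}$. This proves the claim.

The formula $\mathit{Init}(X_0)\land \mathit{Acc}(X_b)\land\rho_e$ has depth $e$,
$O(ebs)$ symbols and $O(bs)$ letters. It can be printed using a constant number of
counters. Now apply Lemma~\ref{lem:elim}.
\qed
\end{proof}

The converse simulation is Ladner's algorithm \cite{Lad}, stopped as soon as few
types remain.

\begin{lemma}\label{lem:upper}
$\KSAT_v$ is accepted by a nondeterministic machine in space $\poly(n)$ and time
$n^{O(1)+\max(0,\,d-\log^*n)}$. It can also be decided deterministically in time
$O(\tow(\log^*n+3))$.
\end{lemma}

\begin{proof}
We describe a recursive test for a set $\Gamma$ of subformulae and negated
subformulae of depth at most $h$. It starts with $\Gamma=\{\phi\}$ and $h=d$.

If $h\le\max(0,\log^*n-a)$, then $f_v(h)\le\max(2^v,n)$ by (\ref{eq:a}), and we
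check $\Gamma$ at the first $f_v(h)$ states of $\A_v$. Otherwise we guess values for
the letters and for the outermost $\Diamond$-subformulae of $\Gamma$, and check that
they make $\Gamma$ true. For each $\Diamond\psi$ guessed true we then test
\[ \{\psi\}\cup\{\neg\chi:\Diamond\chi\text{ was guessed false}\} \]
with parameter $h-1$. A model of $\Gamma$ supplies successful guesses. Conversely,
models of the tested sets become a model of $\Gamma$ when joined under a new root.
Each call makes at most $n$ calls and otherwise takes polynomial time. The
recursion depth is at most $d\le n$, and also at most $a+\max(0,d-\log^*n)$. This
gives the first statement.

For the second, search the configuration graph of this machine in time
$2^{\poly(n)}$, and note that $2^{2^n}\le\tow(\log^*n+3)$.
\qed
\end{proof}

We can now prove the unconditional result.

\begin{theorem}\label{thm:uncond}
\begin{enumerate}
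\item[(a)] $\KSAT_v$ can be decided in time $\tow(d+O(1))\cdot\poly(n)$ and
simultaneous space $\tow(d+O(1))+O(\log n)$.
\item[(b)] For all $c$ and $\varepsilon>0$ there is $k$ such that, with
$g(d)=1+\tow(d-k)$, no algorithm decides $\KSAT_0$ in time $O(g(d)\,n^c)$ and
simultaneous space $O(g(d)\,n^{1-\varepsilon})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Evaluate $\phi$ depth first at each state $j<f_v(d)$ of $\A_v$. Enter the right
argument of $\land$ or $\lor$ only when the left one does not settle the value.
Then Boolean connectives need no stack. It is enough to store a position in
$\phi$, counters for matching parentheses, and at most $d+1$ states. Each
occurrence of a subformula is entered at most $f_v(d)^{d+1}$ times. The bounds
follow from (\ref{eq:a}).

(b) We may assume that $c$ and $c_0$ are positive integers and that
$\varepsilon<1$. Put $c'=3c+c_0+1$. Consider the following machine $M$. On an
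input of length $m$ consisting of the code of a machine followed by padding, it
simulates that machine on the same input. It does so for at most $m^{c'+1}$ steps,
and only while the simulated work tapes fit into $m$ cells. It accepts iff it
sees a rejection. The machine $M$ uses space $O(m)$ and time $O(m^q)$ for some
integer $q$. Its language $D$ cannot be decided in time $O(m^{c'})$ and space
$o(m)$, because a machine with these bounds is simulated to the end on its own
code with enough padding.

Let $t=\lceil1/\varepsilon\rceil$. For an input $x$ of large length $m$, apply
Lemma~\ref{lem:machine} to $M$ with $s=O(m)$, $b=\lceil m^{1/t}\rceil$ and
$e=t(q+1)$. The resulting formula $\phi_x$ is satisfiable iff $x\in D$. Its length
and depth satisfy
\[ n=O(m^{1+\varepsilon}\log^2m),\qquad d\le\log^*m+k-1, \]
for a constant $k$ that depends only on $c$ and $\varepsilon$. For this $k$ we have
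$g(d)\le1+\tow(\log^*m-1)\le1+\log m$.

Suppose that an algorithm as in the statement exists. Run it on $\phi_x$ without
storing $\phi_x$, recomputing each symbol when it is read. This takes time
$O(m^{3c+c_0+1})$. Apart from polylogarithmic space for the recomputation, it
takes space
\[ O(n^{1-\varepsilon}\log m)=O(m^{1-\varepsilon^2}\log^3m)=o(m). \]
This contradicts the choice of $D$.
\qed
\end{proof}

Removing either qualification in (b) would separate complexity classes. Without
the space restriction, (b) would imply P$\neq$PSPACE. With $k$ independent of $c$
it would imply LOGSPACE$\neq$NP. Indeed, by Lemma~\ref{lem:upper}, the instances
with $d<\log^*n+k+3$ form a problem in NP, and the others can be solved in time
$O(\tow(d-k))$.

For unrestricted algorithms we can say exactly which hypothesis is needed. Let
$\NTS[g]$ be the class of languages accepted nondeterministically in polynomial
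space and simultaneous time $n^{O(g(n))}$. Thus $\NTS[1]=\mathrm{NP}$, and all
these classes lie in PSPACE.

\begin{theorem}\label{thm:iff}
The following hold for $\KSAT_v$, for every $v\ge0$.
\begin{enumerate}
\item[(a)] Let $k\ge2$. Dependence $f_v(d-k)^{O(1)}$ is possible iff P=NP. The
same is true of dependence $\tow(d-k)$.
\item[(b)] Dependence $\tow(d-k)$ is possible for all $k$ with one common exponent
iff there is $c'$ such that $\mathrm{DTIME}(n^{c'})$ contains every language accepted
nondeterministically in polynomial time and simultaneous linear space.
\item[(c)] Let $0<\alpha<1$. Dependence $\tow(\lfloor\alpha d\rfloor)$ is possible iff
$\NTS[\log^*n]=\mathrm{P}$.
\item[(d)] An elementary dependence is possible iff
$\NTS[\log^{(j)}n]=\mathrm{P}$ for some $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
First suppose that the algorithms exist. For (a) use
Corollary~\ref{cor:exact}(a). In the other cases we apply Lemma~\ref{lem:machine}
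to a machine of the relevant kind and an input of large length $m$.

For (b), let $c$ be the common exponent and let the machine take time $O(m^q)$.
Choose $s=O(m)$, $b=m$ and $e=q+1$. The formula has length $O(m^3)$ and depth
$d\le\log^*m+k$ for a constant $k$. Since $\tow(d-k)<m$, the total time is
$O(m^{c_0}+m^{3c+1})$. This exponent does not depend on the machine.

For (c), let the machine use space $m^q$ and time $m^{q\log^*m}$. Fix an integer
$t$ with $\alpha(1+q/t)<1$. Choose $s=\poly(m)$, $b=m^t$ and
$e=\lceil(q/t)\log^*m\rceil$. Then $d\le(1+q/t)\log^*m+O(1)$. For large $m$ we get
$\alpha d\le\log^*m$, so the total time is polynomial.

For (d), let the dependence be at most $\exp_i$, with $i\ge1$, and take $j=i+1$.
Choose $s=\poly(m)$, $b=m$ and $e=O(\log^{(j)}m)$. For large $m$ we get
$d<\log^{(i)}m$. Hence $\exp_i(d)<m$, and the total time is polynomial.

For the converses, split the instances into shallow and deep ones. The shallow
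ones are those with
\[ d<\log^*n+k+3\ \text{ in (a) and (b)},\qquad
d<\lceil1/\alpha\rceil(\log^*n+3)\ \text{ in (c)}, \]
and $d<\log^{(j)}n$ in (d). On deep instances, the deterministic algorithm of
Lemma~\ref{lem:upper} already runs within the required dependence. In (d) this
holds because $n\le\exp_j(d)$ and that algorithm takes time $2^{\poly(n)}$.

By the same lemma, the satisfiable shallow instances form a language in NP in
(a), in $\NTS[\log^*n]$ in (c), and in $\NTS[\log^{(j)}n]$ in (d). By assumption
this language is in P. In (b) it is accepted in polynomial time and space
$O(n^{q_0})$, with $q_0$ independent of $k$. After padding to length $n^{q_0}$ the
assumption applies, and gives an exponent independent of $k$.
\qed
\end{proof}

The condition in (c) does not mention $\alpha$. So if the height of the tower can
be reduced by one constant factor, it can be reduced by every constant factor.
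Each of the collapses in (b)--(d) implies P=NP. Those in (c) and (d) also imply
FPT=AW[$*$]: first-order model checking for sentences of length $\ell\le\log^*n$
lies in $\NTS[\log^*n]$, and for longer sentences $n\le\tow(\ell)$. Thus either of
the two hypotheses used in \cite{FG}, P$\neq$NP and FPT$\neq$AW[$*$], rules out an
elementary dependence.

\section{Reflexive, Symmetric and Transitive Logics}\label{sec:logics}

In this section we transfer the lower bounds to other logics, losing only an
additive constant in the depth. We use the facts that KTB is sound for reflexive
symmetric frames, GL for finite strict partial orders and Grz for finite partial
orders, and that K4 is complete for transitive frames \cite{CZ}. Marking states
with one-letter gadgets is a known technique \cite{Hal,CR,RS}. Our task is to
keep the markers shallow.

A \emph{$d$-forest} is a finite forest with levels in $\{0,\dots,d\}$, in which
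roots have level $d$ and children of a node of level $h$ have level $h-1$. By
unravelling, a satisfiable letter-free formula of depth at most $d$ holds at a
root of a $d$-forest. Given \emph{markers} $\lambda_0,\lambda_1,\dots$ and a
letter-free $\psi$ of depth at most $h$, define $\psi^{[h]}$ by commuting with the
Boolean connectives and putting
\[ (\Diamond\psi)^{[h]}=\Diamond(\lambda_{h-1}\land\psi^{[h-1]}). \]
We need two observations, both proved by induction on the formula.

\begin{enumerate}
\item[(i)] If $\phi^{[d]}$ is satisfiable, so is $\phi$. Indeed, from a model of
$\phi^{[d]}$ form the pairs $(w,h)$, and let $(w,h)$ see $(u,h-1)$ when $w$ sees $u$
and $u$ satisfies $\lambda_{h-1}$. Then $\psi$ holds at $(w,h)$ iff $\psi^{[h]}$ holds
at $w$.
\item[(ii)] Suppose that a structure extends a $d$-forest so that, for every node
of level $h\ge1$, the successors satisfying $\lambda_{h-1}$ are exactly its
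children. Then $\psi^{[h]}$ holds at a node of level $h$ iff $\psi$ holds there in
the forest.
\end{enumerate}

We use two such extensions, each with a single letter $p$.

\emph{The symmetric extension.} Attach to each node of level $h$ a path of
$h\bmod3$ new states, and take the reflexive symmetric closure. Make $p$ true
exactly at the nodes of the forest. Put
\[ \gamma_0=p\land\Box p,\qquad
\gamma_2=p\land\Diamond(\neg p\land\Diamond\Box\neg p),\qquad
\gamma_1=p\land\neg\gamma_0\land\neg\gamma_2 . \]
Then $\gamma_i$ holds exactly at the nodes whose path has $i$ new states. A node of
level $h$ sees, among the nodes, only its parent, itself and its children, whose
levels differ modulo $3$. So (ii) applies with $\lambda_h=\gamma_{h\bmod3}$.

\emph{The transitive extension.} Add states $c_0,\dots,c_{d-1}$, where $c_i$ has
level $i$, and a state $z$ without a level. Every node of the forest sees its
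proper descendants and $z$. Every state of level $h$ sees all $c_i$ with $i<h$.
This is a strict partial order, and everything below also holds for its
reflexive closure. Make $p$ true exactly at the states of even level. Write
$p^{(i)}$ for $p$ if $i$ is even and for $\neg p$ otherwise, and put
\begin{gather*}
A_0=p,\qquad A_{i+1}=p^{(i+1)}\land\Diamond A_i,\\
\lambda_h=A_h\land\neg A_{h+2}\land\Diamond(\neg p\land\Box\neg p).
\end{gather*}
By induction, $A_i$ holds exactly at the states whose level is at least $i$ and
has the parity of $i$. For the step, note that a witness for $\Diamond A_i$ of the
opposite parity has smaller level, and that $c_i$ is a witness for every state
of level above $i$. The formula $\neg p\land\Box\neg p$ holds only at $z$, since every
other state satisfies $p$ or sees $c_0$. No $c_i$ sees $z$. So $\lambda_h$ holds
exactly at the forest nodes of level $h$, and (ii) applies. Here $\lambda_h$ has
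length $O(h+1)$ and depth $h+2$, which gives $\md(\psi^{[h]})\le h+2$.

\begin{lemma}\label{lem:transfer}
Let $\Lambda$ be a normal logic contained in KTB, GL or Grz. There is a
logarithmic-space reduction from $\KSAT_0$ to $\LSAT_1$ that maps formulae of
length $n$ and depth $d$ to formulae of length $O((d+1)n)$ and depth at most $d+3$.
\end{lemma}

\begin{proof}
Map $\phi$ to $\phi^{[d]}$, with the symmetric markers for KTB and the transitive
ones otherwise. If $\phi$ is satisfiable, (ii) gives a model of $\phi^{[d]}$ on a
frame for KTB, GL or Grz as required, so $\phi^{[d]}$ is $\Lambda$-satisfiable. If
$\phi^{[d]}$ is $\Lambda$-satisfiable, it is satisfiable, and (i) applies.
\qed
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\Lambda$ be a normal logic contained in KTB, GL or Grz. Then
Theorem~\ref{thm:uncond}(b) holds for $\LSAT_1$. Moreover, $\LSAT_1$ has no
algorithm with dependence $\tow(d-4)^{O(1)}$, unless P=NP.
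\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:uncond}(b), apply Lemma~\ref{lem:transfer} to
$\phi_x$. This replaces $c_0$ by another absolute constant, adds $3$ to $k$, and
multiplies the length by $O(\log^*m)$. The space remains $o(m)$. For the second
statement, the algorithm would give $\KSAT_0$ the dependence
$\tow(d-1)^{O(1)}=f_0(d-2)^{O(1)}$, and Corollary~\ref{cor:exact}(a) applies.
\qed
\end{proof}

The upper bound of Theorem~\ref{thm:uncond}(a) extends to every $\Lambda$ that is
decidable in elementary time. A formula $\phi$ of depth $d$ is equivalent in K to
the disjunction of the $\theta^{N_v(d)}_j$ over the states $j<f_v(d)$ where it
holds. So it suffices to skip each $j$ for which this formula is not
$\Lambda$-satisfiable.

For transitive logics the hypothesis can be weakened as far as possible. We
adapt Ladner's encoding of quantified Boolean formulae \cite{Lad}, so that the
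role of the letters is played by formulae whose falsity passes to successors.

\begin{theorem}\label{thm:pspace}
Let $\Lambda$ be a normal logic that contains K4 and is contained in GL or Grz.
Then $\LSAT_1$ is PSPACE-hard on formulae with $d\le\log^*n+5$. Hence it has no
algorithm with dependence $\tow(d-5)^{O(1)}$, unless P=PSPACE.
\end{theorem}

\begin{proof}
Let $Q_1x_1\cdots Q_mx_m\,\psi$ be a quantified Boolean sentence with $\psi$
quantifier-free. Put $r=\lceil\log(2m+2)\rceil$ and $h=\log^*(2m+2)=\log^*r+1$. The
letter-free formulae $\theta^r_t$ have depth at most $h$. Using the transitive
markers, define for $t<2m+2$ and $0\le i,\ell\le m$
\begin{gather*}
\nu_t=\lambda_h\land(\theta^r_t)^{[h]},\qquad
a_i=\Diamond\nu_{2i},\qquad b_i=\Diamond\nu_{2i+1},\\
E_\ell=a_0\land b_0\land\bigwedge_{1\le i\le\ell}(a_i\leftrightarrow\neg b_i)
\land\bigwedge_{\ell<i\le m}(a_i\land b_i).
\end{gather*}
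Informally, $a_i$ says that $x_i$ can still be true, and $b_i$ that it can still be
false. Let $C$ be the conjunction of $E_m\to\psi(a_1,\dots,a_m)$ and of the formulae
\[ E_{i-1}\to\bigl(\Diamond(E_i\land a_i)\circ_i\Diamond(E_i\land b_i)\bigr)
\qquad(1\le i\le m), \]
where $\circ_i$ is $\land$ if $Q_i=\forall$ and $\lor$ otherwise. Our formula is
$\Phi=E_0\land C\land\Box C$. It can be constructed in polynomial time. Its depth is
at most $h+5$ and its length is at least $2m+2$, so $d\le\log^*n+5$.

Suppose that $\Phi$ is $\Lambda$-satisfiable. Then it holds at a state $w_0$ of a
transitive structure. To a state satisfying $E_\ell$ associate the assignment
that gives $x_1,\dots,x_\ell$ the values of $a_1,\dots,a_\ell$. By transitivity, if
$a_i$ or $b_i$ holds at a successor of $w$, it holds at $w$. So the assignment of an
$E_{\ell+1}$-successor extends that of an $E_\ell$-state. Since $C$ holds at all
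states reachable from $w_0$, downward induction on $\ell$ shows that the
assignment of each such $E_\ell$-state satisfies
$Q_{\ell+1}x_{\ell+1}\cdots Q_mx_m\,\psi$. For $\ell=0$ this says that the sentence is
true.

Conversely, suppose that the sentence is true. Take an $h$-forest with roots $g_t$,
for $t<2m+2$, such that $g_t$ satisfies $\theta^r_t$. In its transitive extension,
$\nu_t$ holds exactly at $g_t$. For every $\ell\le m$ and every assignment $\sigma$ to
$x_1,\dots,x_\ell$ that satisfies $Q_{\ell+1}x_{\ell+1}\cdots Q_mx_m\,\psi$, add a state
$w_\sigma$. It sees
\begin{itemize}
\item every $w_{\sigma'}$ such that $\sigma'$ properly extends $\sigma$;
\item all roots, except $g_{2i}$ when $\sigma$ makes $x_i$ false and $g_{2i+1}$ when
$\sigma$ makes $x_i$ true;
\item all successors of the roots that it sees.
\end{itemize}
This is a finite strict partial order; for Grz take its reflexive closure. Make
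$p^{(h)}$ false at the new states, so that they satisfy no $\nu_t$. Truth at the
old states is unchanged. An old state sees at most one root, so it falsifies
$a_0\land b_0$ and satisfies $C$ vacuously. The state $w_\sigma$ satisfies $E_\ell$
only for $\ell=|\sigma|$, and its associated assignment is $\sigma$. By the choice of
the assignments it satisfies $C$. Hence $\Phi$ holds at the state of the empty
assignment.

The last statement follows from $\tow(d-5)\le\tow(\log^*n)<n$.
\qed
\end{proof}

The logics K4, S4, GL and Grz are in PSPACE \cite{CZ}. For each of them, therefore,
either satisfiability is in P, or dependence $\tow(d-5)^{O(1)}$ is impossible
already for one letter.

\section{Arbitrary Logics}\label{sec:all}

The reductions so far were designed for particular frames. In this section we
give a counting argument that works in every logic. Fix a consistent normal
modal logic $\Lambda$, not necessarily decidable, and fix $v\ge0$. Let $\M$ be its
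canonical model, so that the $\Lambda$-satisfiable formulae are exactly those true
somewhere in $\M$.

\begin{definition}
Let $T_d=\{\tp_d(w):w\in\M\}$ and $t_\Lambda(d)=|T_d|$.
\end{definition}

By Lemma~\ref{lem:bits}, two states have the same $d$-type iff they satisfy the
same $v$-letter formulae of depth at most $d$. So $t_\Lambda$ is nondecreasing. An
algorithm \emph{with advice} may also read a string that depends only on the depth
of its input. Our assumption in this section is the following.

\begin{description}
\item[(H)] There is $\varepsilon>0$ such that, for all large $m$, satisfiability of
3-CNF formulae on $m$ variables has no Boolean circuits of size $2^{m^\varepsilon}$.
\end{description}

We use the Sauer--Shelah lemma \cite{Sau,She}. It says that if
$F\subseteq\{0,1\}^B$ and $m$ is the largest size of a set of coordinates on which
$F$ realizes all patterns, then $|F|\le\sum_{i\le m}\binom{|B|}{i}\le(|B|+1)^m$.

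\begin{lemma}\label{lem:shatter}
Let $d\ge1$ and $u=v+t_\Lambda(d-1)+1$. There are $m$ formulae of depth at most $d$
and length $u^{O(d)}$, where $\log t_\Lambda(d)/\log u\le m\le u$, that take all
$2^m$ combinations of truth values in $\M$.
\end{lemma}

\begin{proof}
For $h\le d$ we construct a set $B_h$ of formulae of depth at most $h$, such that
two states of $\M$ have the same $h$-type iff they agree on $B_h$. Let $B_0$ consist
of the letters. Given $B_h$ and $\sigma\in T_h$, let $\chi_\sigma$ be the conjunction
of the members of $B_h$, each negated if it fails at the states of type $\sigma$. In
$\M$ this formula holds exactly at the states of type $\sigma$. Let $B_{h+1}$ consist
of the letters and the formulae $\Diamond\chi_\sigma$ for $\sigma\in T_h$.

Each $B_h$ has fewer than $u$ members, so the length grows by a factor $O(u)$ at
each step. Since $u\ge2$, the members of $B_d$ have length $u^{O(d)}$. They take
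exactly $t_\Lambda(d)$ combinations of values in $\M$. By the Sauer--Shelah lemma,
some $m$ of them take all combinations, with $t_\Lambda(d)\le u^m$.
\qed
\end{proof}

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item[(a)] $\LSAT_v$ has an algorithm with advice and dependence $t_\Lambda(d)^{O(1)}$.
\item[(b)] Assume (H). If $\LSAT_v$ has an algorithm with dependence $f$, with or
without advice, then for $d\ge1$
\[ \log\log(t_\Lambda(d)+4)\le2^{O(d)}\log\log(f(d)+4). \]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The advice is the adjacency matrix, with labels, of the following structure.
Its states are the pairs $(h,\sigma)$ with $h\le d$ and $\sigma\in T_h$. The pair
$(h,\sigma)$ has the letters of $\sigma$, and it sees $(h-1,\sigma')$ iff $\sigma$ sees
$\sigma'$ in $\A_v$. All successors of a member of $T_h$ lie in $T_{h-1}$, and members
of $T_0$ have none. So $(h,\sigma)$ satisfies the same formulae as $\sigma$. There are
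at most $(d+1)t_\Lambda(d)$ states, and we check whether the input holds at some
$(d,\sigma)$.

(b) Take $u$, $m$ and the formulae of Lemma~\ref{lem:shatter}. Substitute these for
the variables of a 3-CNF formula on $m$ variables, and conjoin $\Box^d\top$ to make
the depth exactly $d$. The result has length $u^{O(d)}$, and it is
$\Lambda$-satisfiable iff the 3-CNF formula is satisfiable. Hard-wiring the $m$
formulae and the advice gives a circuit of size $((f(d)+4)u^d)^{O(1)}$ for 3-SAT
on $m$ variables. By (H),
\[ m^\varepsilon=O\bigl(\log(f(d)+4)+d\log u\bigr), \]
where the constant also covers the finitely many small $m$. Therefore
\[ \log t_\Lambda(d)\le m\log u
=O\Bigl(\bigl(\log(f(d)+4)+d\log u\bigr)^{1+1/\varepsilon}\Bigr). \]
Put $Y_d=\log\log(t_\Lambda(d)+v+4)$ and $F_d=\log\log(f(d)+4)\ge1$. Taking
logarithms gives $Y_d\le\kappa(Y_{d-1}+F_d+d)$ for a constant $\kappa\ge2$. As $F_d$ is
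nondecreasing, it follows that
$Y_d\le\kappa^dY_0+d\kappa^d(F_d+d)=2^{O(d)}F_d$.
\qed
\end{proof}

\begin{corollary}\label{cor:all}
Assume (H), and let $j\ge3$. Then $\LSAT_v$ has an algorithm with advice and
dependence $\exp_j(O(d))$ iff $t_\Lambda(d)\le\exp_j(O(d))$. If $\LSAT_v$ is
decidable in elementary time, then it has an algorithm with elementary
dependence and no advice iff $t_\Lambda$ is elementary.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:all}, because
$2^{O(d)}\exp_{j-2}(O(d))=\exp_{j-2}(O(d))$ for $j\ge3$. For the second it remains
to compute the advice when $t_\Lambda$ is elementary. For $h=0,\dots,d$, test which
combinations of truth values on the set $B_h$ of Lemma~\ref{lem:shatter} are
$\Lambda$-satisfiable. These combinations give the states $(h,\sigma)$ with their
letters and successors, and also the set $B_{h+1}$. There are at most $(d+1)2^u$
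tests, on formulae of length $u^{O(d)}$. The time is elementary in $d$.
\qed
\end{proof}

\section{Conclusions and Open Problems}

We have shown that the tower in modal satisfiability has a precise description.
Its top is the cost of propositional satisfiability with $\log f_v(d)$ variables.
Lowering it further amounts to simulating slightly superpolynomial
nondeterministic time, with polynomial space, in P. In small space it cannot be
lowered by more than a constant number of levels, and this needs no hypothesis.

Some gaps remain. Under P$\neq$NP alone, our lower bound for K is two exponentials
below $f_v(d)$. By Theorem~\ref{thm:exact}, narrowing this gap is a purely
propositional problem: one would have to derive P=NP from an algorithm that is
known to be good only for the widely spaced numbers of variables $N_v(d)$. We also
do not know whether P$\neq$PSPACE excludes an elementary dependence for K, as it
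does for S4. By Theorem~\ref{thm:iff}, this asks whether each collapse
$\NTS[\log^{(j)}n]=\mathrm{P}$ implies P=PSPACE. Finally, it would be interesting to
prove Corollary~\ref{cor:all} from a weaker assumption than (H).

\end{document}
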